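\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\underline{n}}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\TGWdat}{(R,\sigma,t,\mu)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Supp}{Supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prob}{Problem}

\begin{document}

\title{Simplicity of twisted generalized Weyl algebras without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
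\maketitle

\begin{abstract}
We give a short, self-contained proof of the simplicity criterion of Hartwig and \"Oinert for
twisted generalized Weyl algebras (TGWAs). The Ore localization of the original proof is replaced by
an elementary lemma on subsets of $\Z^n$ which are closed under coordinatewise maximum and minimum.
As a by-product the finiteness hypothesis on the base ring disappears, and the condition on monomials
in the criterion has to be checked only for powers of a single generator. An example shows that
the class of simple algebras covered in this way is strictly larger than before.
\end{abstract}

\tableofcontents

\pagestyle{headings}

\section{Introduction}

A generalized Weyl algebra of rank one, in the sense of Bavula \cite{Bavula}, is obtained from a ring
$R$, an automorphism $\si$ and a central element $t$ by adjoining two generators $X,Y$ with
\[Xr=\si(r)X,\qquad Yr=\si^{-1}(r)Y,\qquad YX=t,\qquad XY=\si(t)\qquad (r\in R).\]
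The \emph{twisted generalized Weyl algebras} (TGWAs) of Mazorchuk and Turowska \cite{MT99,MT02} have $n$
such pairs $X_i,Y_i$. For $i\neq j$ the generators $X_i$ and $Y_j$ commute up to a scalar, but no
relation between $X_i$ and $X_j$ is prescribed (see Section \ref{sec:def}).
Among the algebras of this form are quantized Weyl algebras \cite{MT02} and several algebras
from the representation theory of $\mathfrak{gl}(n)$ \cite{MPT}. A survey is given in \cite{Survey}.

Jordan \cite[Theorem 6.1]{J93} determined when a generalized Weyl algebra of rank one over a commutative Noetherian
ring is simple; see also \cite{Bavula96}. Hartwig and \"Oinert \cite[Theorem C]{HO} extended his
criterion to TGWAs in which every $t_i$ is regular and which are \emph{$R$-finitistic}. The latter means that
for all $i\neq j$ and $\tau\in\{\si_i,\si_i^{-1}\}$, some $\tau^k(t_j)$ lies in the ideal of $R$ generated by
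$t_j,\tau(t_j),\ldots,\tau^{k-1}(t_j)$. They show that the monomials in $X_1,\ldots,X_n$ then form an
Ore set, analyse the ideals and the center of the localization, and transfer the outcome back to the TGWA.
As far as we know, this has remained the only proof in this generality. The later criteria in \cite{GRW,Gaddis}
concern generalizations and Poisson analogues of TGWAs of the special type $(A_1)^n$.

This leads to the following question.
\begin{prob}
Can the simplicity criterion be proved directly from the defining relations? Is the finiteness hypothesis needed?
\end{prob}

Our main result (Theorem \ref{thm:main}) is the criterion of \cite{HO} with that hypothesis removed.

\begin{thmA}
Let $A=A\TGWdat$ be a TGWA in which $t_1,\ldots,t_n$ are regular in $R$. Then $A$ is simple if and only if
\begin{enumerate}[{\rm (i)}]
\item $AX_{i_1}\cdots X_{i_m}A=A$ for all $m\ge 0$ and all $i_1,\ldots,i_m\in\{1,\ldots,n\}$;
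\item $R$ is $\Z^n$-simple;
\item $Z(A)\subseteq R$.
\end{enumerate}
The equivalence remains true if {\rm (i)} is replaced by the weaker condition
\begin{enumerate}[{\rm (i)}]
\item[{\rm (i$'$)}] $AX_i^dA=A$ for all $i\in\{1,\ldots,n\}$ and all $d>0$.
\end{enumerate}
\end{thmA}

Necessity is easy, and we prove it essentially as in \cite{HO}. For sufficiency, a short argument due to Jespers
\cite{Jespers}, which we reproduce, reduces the problem to graded ideals. So the content of Theorem A
is the next statement (Theorem \ref{thm:graded}).

\begin{thmB}
A TGWA satisfying {\rm (i$'$)} and {\rm (ii)} has no graded ideals other than $\{0\}$ and itself.
\end{thmB}

To prove it, we attach to a maximal ideal $\mm$ of $R$ the set
\[L(\mm)=\{g\in\Z^n\mid A_gA_{-g}\not\subseteq\mm\}.\]
The relations between $X_i$ and $Y_j$ make this set closed under coordinatewise maximum and minimum, and
(i$'$) supplies it with long segments in every coordinate direction. Maxima and minima of segments fill out cubes, so
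$L(\mm)$ contains a translate of every finite set. By (ii) this is impossible if $\mm$ contains the degree zero part of
a non-zero graded ideal.

Sets like $L(\mm)$ are familiar as supports of simple graded or weight modules; see Musson and Van den Bergh
\cite{MVdB} and, for TGWAs, \cite{MPT,H16}. The observation in Lemma \ref{lem:L}(c) comes from the proof of the weak
simplicity result in \cite[Section 7.1]{HO}. What we add is the use of maxima and minima to produce cubes.

The proof of Theorem A occupies Sections \ref{sec:prelim}--\ref{sec:simple} and relies on no outside result.
Section \ref{sec:examples} contains a simple TGWA which is not $R$-finitistic, and in Section \ref{sec:comparison} we
compare the two proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
All rings have an identity element, and ``ideal'' means two-sided ideal. For subsets $U,V$ of a ring, $UV$ is the set of finite
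sums of products $uv$ with $u\in U$, $v\in V$. The center of a ring $A$ is $Z(A)$. If $A$ is $\Z^n$-graded and $a\in A$, then
$a_g$ is the component of $a$ of degree $g$ and $\Supp(a)=\{g\mid a_g\neq0\}$.

We put $\nn=\{1,\ldots,n\}$ and write $e_1,\ldots,e_n$ for the standard basis of $\Z^n$. For $0\le k\le n$ we
identify $\Z^k$ with the span of $e_1,\ldots,e_k$. For $g,h\in\Z^n$ let $\|g\|=\max_i|g_i|$, and let $g\vee h$ and
$g\wedge h$ be the coordinatewise maximum and minimum.

\subsection{Definition and homogeneous components of a TGWA}\label{sec:def}
Our setting is that of \cite{HO}. Let $R\neq\{0\}$ be a commutative algebra over a commutative ring $\K$, let
$\si:\Z^n\to\Aut_\K(R)$, $g\mapsto\si_g$, be a group homomorphism, and put $\si_i=\si_{e_i}$. We call $R$
\emph{$\Z^n$-simple} if $\{0\}$ and $R$ are its only ideals which are invariant under all $\si_g$.
Given $t_1,\ldots,t_n\in R$ and units $\mu_{ij}\in\K$, let $A'$ be the ring generated over $R$ by $X_i,Y_i$ ($i\in\nn$)
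with the relations
\begin{subequations}\label{eq:rels}
\begin{align}
X_ir&=\si_i(r)X_i, & Y_ir&=\si_i^{-1}(r)Y_i &&(r\in R),\label{eq:rel1}\\
Y_iX_i&=t_i, & X_iY_i&=\si_i(t_i),\label{eq:rel2}\\
X_iY_j&=\mu_{ij}Y_jX_i &&&&(i\neq j).\label{eq:rel3}
\end{align}
\end{subequations}
As in \cite{HO}, the natural map $R\to A'$ is assumed to be injective. Give $R$, $X_i$, $Y_i$ the degrees $0$, $e_i$, $-e_i$.
The sum of all graded ideals of $A'$ with zero component in degree $0$ is the largest such ideal, and the
\emph{TGWA} $A=A\TGWdat=\bigoplus_{g\in\Z^n}A_g$ is the quotient of $A'$ by it. Thus $R$ embeds in $A_0$, and
\begin{equation}\label{eq:meets}
J\cap A_0\neq\{0\}\quad\text{for every non-zero graded ideal $J$ of $A$.}
\end{equation}
By \eqref{eq:rel1}, $A_g$ is spanned as a left $R$-module by the words of degree $g$ in the letters $X_i,Y_i$, and
\begin{equation}\label{eq:twist}
ar=\si_g(r)a\qquad (a\in A_g,\ r\in R).
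\end{equation}

The following lemma is a form of the usual reduction of monomials (cf.\ \cite[Lemma 2.6]{HO}).

\begin{lemma}\label{lem:factor}
We have $A_0=R$, and $A_g=A_{g\vee0}A_{g\wedge0}=A_{g\wedge0}A_{g\vee0}$ for every $g\in\Z^n$.
\end{lemma}
\begin{proof}
Write $\sim$ for equality up to a unit of $\K$. Call a word \emph{unmixed} if there is no $i$ such that it contains
both $X_i$ and $Y_i$. Let $u$ be an unmixed word of degree $g$, and let $x$ and $y$ be the words formed by its $X$'s and by its
$Y$'s. Then $\deg x=g\vee0$, $\deg y=g\wedge0$, and $u\sim xy\sim yx$ by \eqref{eq:rel3}. In particular $u=1$ if $g=0$.
So it suffices to show that every word is an $R$-multiple of an unmixed one.

In a word $w$ which is not unmixed, take a shortest block of consecutive letters which is not unmixed. It is
$X_iuY_i$ or $Y_iuX_i$, where $u$ is unmixed and has no letter of index $i$. With $u\sim xy\sim yx$ as above,
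\[X_iuY_i\sim y(X_iY_i)x,\qquad Y_iuX_i\sim x(Y_iX_i)y.\]
By \eqref{eq:rel2} and \eqref{eq:twist}, $w$ is an $R$-multiple of a shorter word, and induction applies.
\end{proof}

\section{Sublattices of $\Z^n$ with long segments}

By a \emph{sublattice} of $\Z^n$ we mean a non-empty subset closed under $\vee$ and $\wedge$. It need not be a subgroup.

\begin{definition}\label{def:segments}
A set $L\subseteq\Z^n$ \emph{has long segments} if for all $k\in\nn$ and $N\in\Z_{>0}$ there is a $D\ge 0$ with the following property:
for each $c\in L$ there is a $q\in\Z^n$ such that
\[\|q-c\|\le D\qquad\text{and}\qquad q+se_k\in L\quad\text{for all integers $s$ with $|s|\le N$.}\]
\end{definition}

\begin{lemma}\label{lem:cubes}
A sublattice $L$ of $\Z^n$ with long segments contains a translate of every finite subset of $\Z^n$.
\end{lemma}
\begin{proof}
We show by induction on $k$ that $L$ contains a translate of every finite subset of $\Z^k$. For $k=0$ this says that
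$L$ is non-empty. For $k\ge1$ it is enough to treat the cube $Q=\{0,\ldots,N\}^k$.

Take $D$ as in Definition \ref{def:segments}. By induction there is a point $c$ such that
\begin{equation}\label{eq:box}
c+v\in L\quad\text{for all $v\in\Z^{k-1}$ with $\|v\|\le D+N$.}
\end{equation}
In particular $c\in L$; choose $q$ for this $c$ as in the definition. Replacing $(L,c,q)$ by $(-L,-c,-q)$ preserves
all these properties, and $-Q$ is a translate of $Q$. So we may assume that $q_k\ge c_k$.

Put $p=c\vee q$. Given $u\in Q$, let $b$ be the point with $b_i=p_i+u_i$ for $i<k$ and $b_i=c_i$ for $i\ge k$.
Then $b\in L$ by \eqref{eq:box}. Comparing the coordinates with $i<k$, $i=k$ and $i>k$, we find
\[p+u=b\vee(q+u_ke_k)\in L.\]
Hence $p+Q\subseteq L$.
\end{proof}

\section{Simplicity of TGWAs}\label{sec:simple}

In this section $A=A\TGWdat$ is a TGWA, and (i), (i$'$), (ii), (iii) are the conditions of Theorem A.

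\subsection{Graded ideals}

\begin{lemma}\label{lem:L}
Let $\mm$ be a maximal ideal of $R$ and $L=L(\mm)=\{g\in\Z^n\mid A_gA_{-g}\not\subseteq\mm\}$.
\begin{enumerate}[{\rm (a)}]
\item $L$ is a sublattice of $\Z^n$.
\item If {\rm (i$'$)} holds, then $L$ has long segments.
\item If $J$ is an ideal of $A$ with $J\cap R\subseteq\mm$, then $\si_g(J\cap R)\subseteq\mm$ for all $g\in L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Clearly $0\in L$. Let $g,h\in L$. By Lemma \ref{lem:factor},
\[(A_gA_{-g})(A_hA_{-h})\subseteq A_gA_{h-g}A_{-h}
=(A_gA_{(h-g)\vee0})(A_{(h-g)\wedge0}A_{-h})\subseteq A_{g\vee h}A_{-(g\vee h)}.\]
Since $\mm$ is prime, it does not contain the left-hand side, so $g\vee h\in L$. The other factorization of $A_{h-g}$ gives
$g\wedge h\in L$.

(b) Fix $k$ and $N$. By (i$'$) we have a finite sum $1=\sum_ja_jX_k^{2N}b_j$, where $a_j,b_j$ are homogeneous and every
term has degree $0$. Put $h_j=\deg a_j+Ne_k$ and $D=\max_j\|h_j\|$. Let $c\in L$. Since
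$A_cA_{-c}\subseteq\sum_jA_ca_jX_k^{2N}b_jA_{-c}$, there is a $j$ for which the $j$th summand is not contained in $\mm$.
Put $q=c+h_j$. For $|s|\le N$ this summand equals
\[(A_ca_jX_k^{N+s})(X_k^{N-s}b_jA_{-c})\subseteq A_{q+se_k}A_{-(q+se_k)},\]
so $q+se_k\in L$.

(c) By \eqref{eq:twist} we have $\si_g(J\cap R)A_gA_{-g}=A_g(J\cap R)A_{-g}\subseteq J\cap R\subseteq\mm$, and $\mm$ is prime.
\end{proof}

\begin{theorem}\label{thm:graded}
If {\rm (i$'$)} and {\rm (ii)} hold, then $\{0\}$ and $A$ are the only graded ideals of $A$.
\end{theorem}
\begin{proof}
Suppose that $J$ is a non-zero proper graded ideal. Then $I=J\cap R$ lies in a maximal ideal $\mm$ of $R$, and
$I\neq\{0\}$ by \eqref{eq:meets}. The ideal $\sum_{g\in\Z^n}\si_g(I)$ is invariant, so by (ii) there is a finite set
$F\subseteq\Z^n$ with $1\in\sum_{g\in F}\si_g(I)$. By Lemma \ref{lem:L}(a),(b) and Lemma \ref{lem:cubes}, there is a $p\in\Z^n$ with
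$p+F\subseteq L(\mm)$. Now Lemma \ref{lem:L}(c) gives the contradiction
\[1=\si_p(1)\in\sum_{g\in F}\si_{p+g}(I)\subseteq\mm.\qedhere\]
\end{proof}

\subsection{The simplicity criterion}

We can now prove Theorem A.

\begin{theorem}\label{thm:main}
If $t_1,\ldots,t_n$ are regular in $R$, then the following are equivalent:
\begin{enumerate}[{\rm (a)}]
\item $A$ is simple;
\item {\rm (i)}, {\rm (ii)} and {\rm (iii)} hold;
\item {\rm (i$'$)}, {\rm (ii)} and {\rm (iii)} hold.
\end{enumerate}
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b): The element $Y_{i_m}\cdots Y_{i_1}X_{i_1}\cdots X_{i_m}$ is a product of regular elements
$\si_g(t_i)$ of $R$. Hence $X_{i_1}\cdots X_{i_m}\neq0$, which gives (i). If $I$ is an invariant ideal of $R$, then by
\eqref{eq:twist} $IA=AI$ is an ideal of $A$ whose degree zero component is $I$. This gives (ii).

The center is a graded subring. So if (iii) fails, there is a non-zero central $z\in A_g$ with $g\neq0$. By simplicity,
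$z$ and $1-z$ are invertible. Make $\Z^n$ a totally ordered group with $g>0$, and let $h\le h'$ be the least and the greatest element of
$\Supp(b)$, where $b=(1-z)^{-1}$. Then $1=(1-z)b$ has the non-zero components $b_h$ and $-zb_{h'}$ in the different degrees
$h$ and $h'+g$, which is absurd.

(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a): This is the argument of \cite{Jespers}. Let $J$ be a non-zero ideal. Take a non-zero $a\in J$ with
$|\Supp(a)|$ minimal, and take $g\in\Supp(a)$. By Theorem \ref{thm:graded} we have $Aa_gA=A$, so $1=\sum_jb_ja_gc_j$ with
$b_j,c_j$ homogeneous and $\deg b_j+\deg c_j=-g$. The element $z=\sum_jb_jac_j$ of $J$ satisfies $z_0=1$ and
$\Supp(z)\subseteq\Supp(a)-g$. For homogeneous $u\in A$, the element $uz-zu=u(z-1)-(z-1)u$ of $J$ therefore has fewer non-zero components than $a$,
so it is zero. Thus $z$ is central, and (iii) gives $z=z_0=1$. Hence $J=A$.
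\end{proof}

Condition (i$'$) follows from the comaximality condition of Jordan \cite{J93}. This yields the following sufficient condition, which for type
$(A_1)^n$ is contained in \cite[Section 7.4]{HO}.

\begin{corollary}\label{cor:Jordan}
Suppose that every $t_i$ is regular and that $Rt_i+R\si_i^d(t_i)=R$ for all $i\in\nn$ and $d>0$. If {\rm (ii)} and {\rm (iii)} hold,
then $A$ is simple.
\end{corollary}
\begin{proof}
The ideal $AX_i^dA$ contains $Y_iX_i^d=t_iX_i^{d-1}$ and $X_i^dY_i=\si_i^d(t_i)X_i^{d-1}$, hence $X_i^{d-1}$. Induction on $d$ gives (i$'$).
\end{proof}

\section{Examples}\label{sec:examples}

The first example shows what happens to $L(\mm)$ when (i$'$) fails.

\begin{exmp}
Take $n=1$, $R=\C[u]$, $\si_1(u)=u+1$ and $t_1=u(u-1)$, as in \cite[Section 8]{HO}. The ideal $A_gA_{-g}$ is contained in
$R\si_1(t_1)$ for $g>0$ and in $Rt_1$ for $g<0$. Both lie in $\mm=Ru$, so $L(\mm)=\{0\}$. By Lemma \ref{lem:L}(b), condition (i$'$) fails and $A$ is not simple.
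\end{exmp}

The second example is a simple TGWA with regular $t_i$ which is not $R$-finitistic. Its base ring is an instance of the
Krull--Jaffard--Ohm construction \cite[\S18]{Gilmer}. We use the rank two case of the consistency theorem of Futorny and
Hartwig \cite[Theorem A]{FH}: if $t_1,t_2$ are regular, then $R\to A'$ is injective if and only if
\begin{equation}\label{eq:consistency}
\si_1\si_2(t_1t_2)=\mu_{12}\mu_{21}\si_1(t_1)\si_2(t_2).
\end{equation}

\begin{exmp}\label{ex:nonfin}
Let $\Gamma$ be the additive group of functions $\Z^2\to\Z$ supported on finitely many horizontal and vertical lines.
The group algebra $\C[\Gamma]$, with basis $\{z^\ga\}_{\ga\in\Gamma}$, is a domain; let $K$ be its field of fractions.
Each $p\in\Z^2$ defines a valuation of $K$ by $v_p(\sum c_\ga z^\ga)=\min\{\ga(p)\mid c_\ga\neq0\}$. Put
\[R=\{r\in K\mid v_p(r)\ge0\text{ for all }p\in\Z^2\},\]
and let $\si_g$ send $z^\ga$ to $z^{\ga'}$, where $\ga'(p)=\ga(p-g)$. Every non-zero $r\in R$ is a unit of $R$ times $z^\ga$, where
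$\ga(p)=v_p(r)$. Moreover,
\begin{equation}\label{eq:unit}
\text{$z^{\ga_1}+\cdots+z^{\ga_l}$ is a unit of $R$ if all $\ga_j\ge0$ and no point lies in all their supports.}
\end{equation}
A non-zero invariant ideal of $R$ contains some $z^\ga$ with $\ga\ge0$, and for some $m$ the function $\ga$ is supported on the cross
$\{p\mid |p_1|\le m\text{ or }|p_2|\le m\}$. The translates of this cross by $j(2m+1,2m+1)$, $j=0,1,2$, have no common point.
By \eqref{eq:unit}, $R$ is $\Z^2$-simple.

Let $\alpha$, $\beta$, $\delta$ be the indicator functions of $\{0\}\times\Z_{\le0}$, $\Z_{>0}\times\{0\}$ and $\{(1,1)\}$. Put
$t_1=z^\alpha$, $t_2=z^\beta$ and $\mu_{ij}=1$. Then \eqref{eq:consistency} holds, because
\[\si_1\si_2(t_1)/\si_1(t_1)=z^\delta=\si_2(t_2)/\si_1\si_2(t_2).\]
Let $A$ be the resulting TGWA. By \eqref{eq:unit}, $t_i+\si_i^d(t_i)$ is a unit for $i=1,2$ and $d>0$.
If $a\in A_g$ is non-zero and central, then $\si_g(z^\delta)-z^\delta$ annihilates $aA\cap R$ by \eqref{eq:twist}. This is a non-zero ideal of
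the domain $R$ by \eqref{eq:meets}, so $g=0$. Thus $Z(A)\subseteq R$, and $A$ is simple by Corollary \ref{cor:Jordan}.

On the other hand, $v_{(k,0)}(\si_1^l(t_2))$ equals $1$ for $0\le l<k$ and $0$ for $l=k$. So $\si_1^k(t_2)$ never lies in the ideal
generated by $t_2,\ldots,\si_1^{k-1}(t_2)$, and $A$ is not $R$-finitistic.
\end{exmp}

\section{Comparison with the proof by localization}\label{sec:comparison}

The proof in \cite{HO} has five ingredients: non-degeneracy of the gradation form, the characterization of regularly graded TGWAs,
the derivation of the Ore condition from finitisticity, the analysis of the ideals and center of the localized algebra, and the
passage from that algebra back to $A$. Of these, only a minimal support argument from the fourth is left above, and it is now run in $A$ itself.

The Ore condition requires relations between $X_i$ and $X_j$, which are not among the defining ones and have to be derived.
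Lemma \ref{lem:L} uses no such relation. This is why the finiteness hypothesis can be dropped. Regularity of the $t_i$ is used only
to see that monomials in the $X_i$ are non-zero. In particular, (i$'$), (ii) and (iii) imply simplicity for every TGWA.

Finally, the minimal support argument also recovers \cite[Theorem A]{HO}, with no hypothesis on the TGWA.
In the proof of (c)$\Rightarrow$(a), replace $1$ by any non-zero $r\in Aa_gA\cap R$, which exists by \eqref{eq:meets}. Then $z_0=r$
commutes with $R$, and hence so does $z$. Thus every non-zero ideal of $A$ contains a non-zero element centralizing $R$.
The results of \cite{HO} on commutativity of the centralizer of $R$ play no role in the simplicity criterion, and we have not revisited them.

\end{document}
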